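# Emission Spectrum of Individual Strings: Exact Distributions and Maximal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We diagonalize the operator that gives the tree-level rate at which a string emits a specified physical state of arbitrary mass. Its eigenvalues are explicit integers with multiplicities fixed by the level degeneracies, except for a residual set which is empty for photons and tachyons and which we bound sharply in general. The averaged rate of Mañes is the first moment of this spectrum. We also find the largest rate at which any string decays into two given mass levels in a given direction. It is an integer computed by a Euclidean algorithm, and we construct and count the states that reach it. As a consequence, the non-universal term in the summed rate for emitting a state of level $\ell$ ranges over an explicit interval of length at most $\ell+\sqrt\ell+1$. Universality therefore persists when the emitted string carries most of the mass. The results hold at all levels of the critical bosonic string and of the Neveu-Schwarz sector of the superstring.

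## I. Introduction

The first computations of the decay of massive strings dealt with special states, such as those on the leading Regge trajectory or long straight strings [1]. Amati and Russo [2] instead averaged over a whole mass level and found that photons are emitted with a black body spectrum. Mañes [3] extended this to the emission of an arbitrary physical state by considering

$$
F=\sum_{\Phi_i|_N}\sum_{\Phi_f|_{N'}}\big|\langle\Phi_f|V(k)|\Phi_i\rangle\big|^2 , \tag{1.1}
$$

where the sums run over the initial and final levels. He showed that $F$ obeys a linear difference equation. Its solution is a universal series, which deforms the Planck distribution, plus a term that depends on the emitted state. This solution has since been extended to compactified strings and superstrings [4], and used in the Boltzmann equation for a string gas [5].

Two things are missing from this description. First, the non-universal term has to be computed separately for each emitted state. It is usually neglected, and it was expected to spoil universality once the emitted mass $m$ exceeds two thirds of the initial mass $M$ [3,4].

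Second, an average says little about the members of a level, and some of them are known to be very atypical [6]. There are now formulas for the emission and absorption of light particles by arbitrary microstates [7,8], and one-loop widths for particular families of heavy states [9]. To our knowledge, however, neither the distribution of massive emission rates over a level nor the largest rate in a general channel has been determined.

In this paper we address both problems by working with operators instead of their traces. We obtain three results.

1. The rate for emitting a given state has the eigenvalues $jn-\frac12m^2j^2$, where $n=N-N'$, with multiplicities given by differences of level degeneracies. The remaining eigenvalues lie in a known interval, and their number is bounded independently of $N$.
2. The maximum over initial states of the squared amplitude, summed over both decay products, is an explicit integer $\sigma$ that depends only on the three levels. It is also the largest single squared three-string coupling.
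3. As the emitted state varies, $F$ fills exactly an interval $[F_0,F_0+\sigma_*]$. Both ends are explicit, and $\sigma_*$ is at most of order $m^2/2$.

Our tool is the Lie algebra of physical states [10], whose structure constants are three-point amplitudes [11]. It is known that an imaginary root vector of a Kac-Moody algebra generates an $su(1,1)$ subalgebra. The decomposition under this subalgebra was studied by Feingold, Kleinschmidt and Nicolai [12], and it is the mechanism behind the first result. Marquis [13] determined when brackets of root vectors are nonzero; the second result computes the norm of the bracket exactly for the string algebra. The descent used for it is the classical reduction of indefinite binary quadratic forms [14], which also appears in the counting of dyons [15].

Section II reviews the averaged rates and introduces the emission operators. Section III derives and solves two operator recursion relations. Section IV treats heavy strings, closed strings, superstrings and some low levels, and Section V lists what remains open. The states of maximal rate are counted in the Appendix.

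## II. Operator formula for emission of arbitrary states

### A. Review of the averaged rates

We consider open bosonic strings in $D=26$ with $\alpha'=1/2$. A state of momentum $q$ has level $1-q^2/2$. The degeneracies are given by

$$
\sum_N\mathcal G(N)\,w^N=\prod_{r\ge1}(1-w^r)^{-24},
$$

and $\mathcal G(N)=0$ for $N<0$. We keep one cyclic ordering of the three-point amplitude. The other ordering and the Chan-Paton factors contribute a multiplier that does not depend on the oscillator states.

A string of momentum $p$ and level $N$ emits a state of momentum $k$ and level $\ell$, so that $m^2=2(\ell-1)$. It leaves behind a string of level $N'=N-n$ and mass $M'$. We assume that the decay is above threshold:

$$
\Delta\equiv(k\cdot p)^2-k^2p^2=M^2|\mathbf k|^2>0 , \tag{2.1}
$$

where $\mathbf k$ is the spatial momentum in the rest frame of $p$.

Introduce the momenta $p_j=p-jk$, their levels $N_j$, and

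$$
\begin{aligned}
N_j&=N-jn+\tfrac12m^2j(j-1), & \mathcal G_j&=\mathcal G(N_j),\\
\lambda_j&=-k\cdot p_j=n-m^2\big(j-\tfrac12\big), & x_j&=\lambda_1+\dots+\lambda_j=jn-\tfrac12m^2j^2 ,
\end{aligned} \tag{2.2}
$$

with $x_0=0$. We assume $\lambda_1>0$. This is automatic if neither product is a tachyon, and it also holds for tachyon emission with $N'\le N$.

In this notation, the result of [3] for $m^2>0$ is

$$
F=\sum_{j=1}^{A}\lambda_j\mathcal G_j+F_{NU},\qquad A=\lfloor n/m^2\rfloor . \tag{2.3}
$$

The term $F_{NU}$ is obtained by expanding the cylinder two-point function of the emitted state. The averaged width is $A_{26}\,g_o^2\,|\mathbf k|^{23}F/(M^2\mathcal G(N))$, where $A_{26}$ is a numerical phase space constant. Below, "rate" means the sum of squared amplitudes at fixed momenta, without these kinematical factors.

### B. Emission operators

The mass shell conditions make $k\cdot p$ an integer, so $k$ and $p$ generate an even lattice. All momenta below belong to it.

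Let $\mathcal H_q$ be the space of physical states of momentum $q$ modulo null states. For $q\ne0$, the no-ghost theorem [16] states that $\mathcal H_q$ has a positive definite inner product and dimension $\mathcal G(1-q^2/2)$.

To a physical state $a$ of momentum $k$ we associate

$$
E_a=\oint\frac{dz}{2\pi i}\,V_a(z), \tag{2.4}
$$

where the vertex operator includes the usual cocycle sign. We need three standard properties [10,11].

1. $E_a$ commutes with the Virasoro generators and defines a map $\mathcal H_q\to\mathcal H_{q+k}$. Between physical states $V_a(z)$ is proportional to $1/z$. The matrix elements of $E_a$ are therefore the three-point amplitudes, up to a sign fixed by the momenta.
2. Modulo null states, $E_ab=-E_ba$. Moreover, $[E_a,E_b]=E_{E_ab}$.
3. $E_a^\dagger=E_{\bar a}$, where $a\mapsto\bar a$ is an antiunitary map from $\mathcal H_k$ to $\mathcal H_{-k}$.

Let $a$ and $b$ both have momentum $k$. The state $E_a^\dagger b$ has weight one and zero momentum, so it is of the form $c_\mu\alpha^\mu_{-1}|0\rangle$. The operator (2.4) associated with $\alpha_{-1}^\mu|0\rangle$ is the momentum $\hat p^\mu$. By property 2, then,

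$$
E_a\,\alpha^\mu_{-1}|0\rangle=-k^\mu a .
$$

Taking the inner product with $b$ gives $c^\mu=-k^\mu\langle a|b\rangle$. Hence

$$
[E_a^\dagger,E_b]=-\langle a|b\rangle\;k\cdot\hat p . \tag{2.5}
$$

For photons this is the commutator of the DDF oscillators [17]. It holds equally for massive states.

We will study two operators. For a normalized $a\in\mathcal H_k$, the rate at which $\Phi\in\mathcal H_p$ emits $a$, summed over the remaining string, is $\langle\Phi|R|\Phi\rangle$ with

$$
R=E_aE_a^\dagger\big|_{\mathcal H_p},\qquad F=\mathrm{Tr}\,R . \tag{2.6}
$$

For the sum over both products, define

$$
T:\mathcal H_{q_1}\otimes\mathcal H_{q_2}\to\mathcal H_{q_1+q_2},\qquad T(a\otimes b)=E_ab,\qquad W(q_1,q_2)=TT^\dagger . \tag{2.7}
$$

Then $\langle\Phi|W|\Phi\rangle$ is the rate for decay into all states with momenta $q_1$ and $q_2$. By property 2, $W$ is symmetric in the two momenta.

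## III. Recursion relations

### A. A specified emitted state

Let $V_j$ be the restriction of $E_a^\dagger$ to $\mathcal H_{p_{j-1}}$, and let $R_j=V_{j+1}^\dagger V_{j+1}$, so that $R_0=R$. On $\mathcal H_{p_j}$, eq. (2.5) reads

$$
V_jV_j^\dagger=\lambda_j+R_j . \tag{3.1}
$$

The trace of this identity is

$$
\mathrm{Tr}R_{j-1}=\lambda_j\mathcal G_j+\mathrm{Tr}R_j , \tag{3.2}
$$

which is the difference equation of [3].

The identity itself contains more. If $\lambda_j>0$, its right-hand side is strictly positive. The operators $V_jV_j^\dagger$ and $R_{j-1}=V_j^\dagger V_j$ have the same nonzero eigenvalues, with the same multiplicities. So the spectrum of $R_{j-1}$ consists of the spectrum of $R_j$ shifted by $\lambda_j$, together with $\mathcal G_{j-1}-\mathcal G_j$ zeros.

Let $J\geq1$ be the largest integer such that $\lambda_j>0$ and $N_j\ge0$ for all $1\le j\le J$. It is finite, because $\lambda_j\to-\infty$ for $m^2>0$ and $N_j\to-\infty$ otherwise. Iterating $J$ times gives our first result:

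$$
\boxed{\;
\mathrm{spec}\,R=
\begin{cases}
x_j\ \text{ with multiplicity }\ \mathcal G_j-\mathcal G_{j+1}, & 0\le j<J,\\[2pt]
x_J+\epsilon_i, & i=1,\dots,\mathcal G_J ,
\end{cases}\;} \tag{3.3}
$$

where the $\epsilon_i\ge0$ are the eigenvalues of $R_J$. In particular, for $j\le J$ exactly $\mathcal G_j$ eigenvalues are greater than or equal to $x_j$.

If $N_{J+1}<0$, then $R_J=0$ and the whole spectrum is independent of $a$. This is always the case for photons and tachyons.

Otherwise $m^2>0$ and

$$
-m^2<\lambda_{J+1}\le0<\lambda_J\le m^2 .
$$

By (2.1), $-p_j^2=(\lambda_j^2-\Delta)/m^2$, which is less than $m^2$ for $j=J$ and $j=J+1$. Thus

$$
N_J<\ell,\qquad N_{J+1}<\ell . \tag{3.4}
$$

There are therefore fewer than $\mathcal G(\ell)$ residual eigenvalues, however heavy the initial string is.

Their sum has a direct meaning. For $b\in\mathcal H_{p_J}$ and $c\in\mathcal H_{p_{J+1}}$, properties 2 and 3 give

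$$
\langle b|E_ac\rangle=-\langle b|E_ca\rangle=-\langle E_{\bar c}\,b|a\rangle .
$$

Summing the squared modulus over orthonormal bases,

$$
\sum_i\epsilon_i=\langle a|W_*|a\rangle,\qquad W_*\equiv W(p_J,-p_{J+1}) . \tag{3.5}
$$

This is the rate at which the emitted state would itself decay into the levels $N_J$ and $N_{J+1}$. To control it, we need the largest eigenvalue of $W$.

### B. The sum over both products

Let $q_1$, $q_2$ and $q_3=q_1+q_2$ have levels $0\le\ell_1\le\ell_2\le\ell_3$, and assume $\Delta=(q_1\cdot q_2)^2-q_1^2q_2^2>0$. Define

$$
\lambda=-q_1\cdot q_2=\ell_3-\ell_1-\ell_2+1,\qquad q'=q_2-q_1 .
$$

The level of $q'$ is

$$
\ell'=\ell_3-2\lambda=2\ell_1+2\ell_2-\ell_3-2 . \tag{3.6}
$$

We first check that

$$
\lambda>0,\qquad \ell'<\ell_2 . \tag{3.7}
$$

If $\ell_1=0$, both statements are immediate from the definitions. Otherwise put $\mu_i=2(\ell_i-1)\ge0$. The condition $\Delta>0$ gives $|\lambda|>\sqrt{\mu_1\mu_2}\ge\mu_1$, while $\mu_3\ge\mu_2$ gives $\lambda\ge-\mu_1/2$. Hence $\lambda>\mu_1$, and $-q'^2=\mu_1+\mu_2-2\lambda<\mu_2$, as claimed.

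If $\ell'\ge0$, the decay $q_2\to q_1+q'$ is thus of the same type as the original one. It has the same $\Delta$ and a smaller sum of levels. Repeating the step, we reach a negative level after finitely many steps.

We can therefore define a function $\sigma$, symmetric in its three arguments, as follows. It vanishes if any argument is negative, and for $0\le\ell_1\le\ell_2\le\ell_3$,

$$
\sigma(\ell_1,\ell_2,\ell_3)=(\ell_3-\ell_1-\ell_2+1)+\sigma(\ell_1,\ell_2,\,2\ell_1+2\ell_2-\ell_3-2). \tag{3.8}
$$

Each step lowers the sum of the levels by $2\lambda$. So $\sigma$ is half the total decrease of that sum along the descent.

Now let $T':\mathcal H_{q_1}\otimes\mathcal H_{q'}\to\mathcal H_{q_2}$ be the map (2.7) for the next decay, with $T'=0$ if $\ell'<0$. Choose an orthonormal basis $e_\mu$ of $\mathcal H_{q_1}$ and write $E_\mu=E_{e_\mu}$. Then $T'^\dagger b=\sum_\nu e_\nu\otimes E_\nu^\dagger b$.

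For $v=\sum_\mu e_\mu\otimes b_\mu$, eq. (2.5) gives

$$
\|Tv\|^2=\sum_{\mu,\nu}\langle b_\mu|E_\mu^\dagger E_\nu b_\nu\rangle
=\lambda\|v\|^2+\sum_{\mu,\nu}\langle E_\nu^\dagger b_\mu|E_\mu^\dagger b_\nu\rangle .
$$

Put $B=1\otimes T'^\dagger$, and let $S$ exchange the first two factors of $\mathcal H_{q_1}\otimes\mathcal H_{q_1}\otimes\mathcal H_{q'}$. The last sum is $\langle Bv|SBv\rangle$, and we obtain the second recursion relation,

$$
T^\dagger T=\lambda+B^\dagger SB . \tag{3.9}
$$

Since $S$ is unitary, $\|T\|^2\le\lambda+\|T'\|^2$. By induction along the descent, $\|W\|=\|T\|^2\le\sigma$.

To see that this bound is attained, let $r_1$ and $r_2$ be the momenta of the two products in the last decay of the descent. Choose any unit vectors $y_i\in\mathcal H_{r_i}$. Set $u_{r_i}=y_i$, and climb back through the sequence of decays by defining

$$
u_{q_3}=\sigma^{-1/2}\,E_{u_{q_1}}u_{q_2} , \tag{3.10}
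$$

where $\sigma$ refers to the decay $q_3\to q_1+q_2$. We claim that $u_{q_3}$ is a unit vector and that

$$
T^\dagger u_{q_3}=\sqrt\sigma\;u_{q_1}\otimes u_{q_2} . \tag{3.11}
$$

For the last decay, $T^\dagger T=\lambda=\sigma$ and the claim is clear. Suppose it holds for the decay of $q_2$, with value $\sigma'$. Then

$$
B(u_{q_1}\otimes u_{q_2})=\pm\sqrt{\sigma'}\;u_{q_1}\otimes u_{q_1}\otimes u_{q'} ,
$$

where the sign depends on the ordering of $q_1$ and $q'$. This vector is invariant under $S$, and $T'T'^\dagger u_{q_2}=\sigma'u_{q_2}$. By (3.9), $u_{q_1}\otimes u_{q_2}$ is an eigenvector of $T^\dagger T$ with eigenvalue $\lambda+\sigma'=\sigma$. This proves the claim.

We have obtained our second result. With all states normalized, and the sum taken over orthonormal bases,

$$
\boxed{\;\max_\Phi\sum_{a,b}\big|\langle\Phi|E_ab\rangle\big|^2
=\max_{\Phi,a,b}\big|\langle\Phi|E_ab\rangle\big|^2
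=\sigma(\ell_1,\ell_2,\ell_3).\;} \tag{3.12}
$$

The states (3.10) reach the maximum. By (3.11), each of them decays into a single product state in this channel.

Write $q_3=s_1r_1+s_2r_2$, and let $d_i=\dim\mathcal H_{r_i}$. We show in the Appendix that the states (3.10) span the whole eigenspace of $W$ with eigenvalue $\sigma$, and that its dimension is

$$
\binom{d_1+s_1-1}{s_1}\binom{d_2+s_2-1}{s_2}. \tag{3.13}
$$

A simple estimate of $\sigma$ will be useful. Each step of (3.8) contributes $(\ell_3-\ell_2)+(1-\ell_1)$. By (3.7) the first terms telescope, so their sum is at most the initial $\ell_3$.

The second term is positive only for $\ell_1=0$, when it equals one. Once $\ell_1=0$, it remains so, and (3.6) shows that $\ell_3-\ell_2$ then grows by two at every step. If there are $t$ such steps, it follows that $t(t-1)\le\ell_3$. Therefore

$$
\sigma(\ell_1,\ell_2,\ell_3)\le\ell_3+\sqrt{\ell_3}+1 . \tag{3.14}
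$$

### C. The non-universal term

Taking the trace of (3.3) and using (3.5),

$$
F=F_0+\langle a|W_*|a\rangle,\qquad F_0=\sum_{j=1}^J\lambda_j\mathcal G_j , \tag{3.15}
$$

where $W_*=0$ if $N_{J+1}<0$. The sum $F_0$ contains the series in (2.3) and at most one further term, which was part of $F_{NU}$.

By (3.4) and (3.12), the largest eigenvalue of $W_*$ is

$$
\sigma_*=\sigma(N_J,N_{J+1},\ell).
$$

Its smallest eigenvalue is zero. Indeed, $W$ has a kernel whenever $\ell_3>\ell_2$, as the following two cases show.

- If $\lambda\ge2$, consider rotations in a plane orthogonal to all the momenta. A state of level $\ell_i$ has at most $\ell_i$ units of spin in this plane. The leading Regge trajectory contains a state with $\ell_3=\ell_1+\ell_2+\lambda-1$ units. This exceeds $\ell_1+\ell_2$, so that state cannot decay in this channel.
- If $\lambda=1$, then $\ell_1=\ell_3-\ell_2\ge1$, and $\lambda>\mu_1$ forces $\ell_1=1$. In terms of the DDF oscillators built on $q_1$, we have $W=\sum_iA^i_{-1}A^i_1$. Since $\ell_3\ge2$, this annihilates the states with a single oscillator $A^i_{-\ell_3}$.

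The expectation values of a Hermitian operator fill the interval between its extreme eigenvalues. This gives our third result:

$$
\boxed{\;\{F(a):\ \|a\|=1\}=[\,F_0,\ F_0+\sigma_*\,],\qquad \sigma_*\le\ell+\sqrt\ell+1 .\;} \tag{3.16}
$$

No level degeneracy multiplies $\sigma_*$.

It also follows that the residual eigenvalues in (3.3) satisfy $\sum_i\epsilon_i\le\sigma_*$, and so lie in $[x_J,x_J+\sigma_*]$. The upper end is attained, because by (3.12) a single amplitude can saturate the sum.

## IV. Applications

### A. Heavy open strings

Since $F_0\ge\lambda_1\mathcal G(N')$, eq. (3.16) bounds the dependence on the emitted state for all masses:

$$
0\le\frac{F-F_0}{F_0}\le\frac{\ell+\sqrt\ell+1}{\lambda_1\,\mathcal G(N')} . \tag{4.1}
$$

For massive products $\lambda_1>mM'$, so the right-hand side is at most of order $m/(M'\mathcal G(N'))$. The degeneracy grows exponentially with $M'$. Hence all states of level $\ell$ are emitted at asymptotically the same averaged rate as soon as $M'$ exceeds a suitable multiple of $\ln m$.

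Universality therefore does not end at $m=2M/3$. For $A=0$ the series in (2.3) is empty, but $F_{NU}$ then contains the universal term $\lambda_1\mathcal G(N')$.

Universality does fail when the remaining string is light. If it is a photon and $\lambda_1=r\le\ell$, with $\ell\geq2$, then $J=1$ and (3.8) gives

$$
24r\le F\le24r+r\lfloor\ell/r\rfloor . \tag{4.2}
$$

Next we turn to the dependence on the initial state. Let $M\to\infty$ with $\ell$ fixed and with the emitted energy tending to a constant $k^0>0$. Then $n=Mk^0-m^2/2$ and $J\to\infty$. Using $\mathcal G(N)\sim{\rm const.}\,N^{-27/4}e^{4\pi\sqrt N}$, we find for each fixed $j$

$$
\frac{x_j}{n}\to j,\qquad \frac{\mathcal G_j}{\mathcal G_0}\to e^{-jk^0/T_H},\qquad T_H=\frac1{2\sqrt2\,\pi}.
$$

By (3.3), the eigenvalues of $R/n$ converge in distribution to

$$
P(j)=\big(1-e^{-k^0/T_H}\big)\,e^{-jk^0/T_H},\qquad j=0,1,2,\dots \tag{4.3}
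$$

This is the Bose-Einstein distribution for the occupation number of one mode at the Hagedorn temperature. It holds for every emitted state.

At finite $M$, eq. (2.5) is an $su(1,1)$ algebra for $m^2>0$, instead of an oscillator algebra. The equally spaced eigenvalues $jn$ are replaced by $jn-\frac12m^2j^2$, and this accounts for the deformation of the Planck series found in [3].

It was asked in [3] whether the same series appears in higher-point averages. For repeated emission of one state it does. Eq. (3.1) implies $R_1V_1=V_1(R-\lambda_1)$, and induction on $s$ gives

$$
(E_a)^s(E_a^\dagger)^s\big|_{\mathcal H_p}=\prod_{i=0}^{s-1}(R-x_i). \tag{4.4}
$$

The trace of the left-hand side sums the squared amplitudes for $s$ successive on-shell emissions of $a$, all with momentum $k$. It can be read off from (3.3).

Finally, (3.12) bounds the partial width of every initial state into the levels $\ell$ and $N'$. With the normalization of Section II,

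$$
\Gamma(\Phi\to\ell+N')\le A_{26}\,\frac{g_o^2}{M^2}\,|\mathbf k|^{23}\,\sigma(\ell,N',N). \tag{4.5}
$$

The corresponding bound on the differential width is attained in any prescribed direction. The integrated bound need not be attained, since the maximizing state depends on the direction.

### B. Closed strings and superstrings

Closed string amplitudes are products of left and right factors with the same three levels. The operator $W$ is thus replaced by $W\otimes W$. The maximal rate is $\sigma^2$, and its multiplicity is the square of (3.13).

For an arbitrary emitted state $\psi$, not necessarily a product, (3.15) becomes

$$
F_c=\langle\psi|(F_0+W_*)\otimes(F_0+W_*)|\psi\rangle ,
$$

which fills the interval $[F_0^2,(F_0+\sigma_*)^2]$. If $\psi$ is a product state, the eigenvalues of the emission operator are the products of two eigenvalues of the form (3.3).

In the GSO-projected Neveu-Schwarz sector of the ten-dimensional superstring, physical states are superconformal primaries of weight $1/2$. We define $E_a$ using the vertex operator of $G_{-1/2}a$. The no-ghost theorem and properties 1–3 continue to hold, and the resulting Lie algebra is the even part of the one constructed in [18].

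The states of weight $1/2$ and zero momentum are $\psi^\mu_{-1/2}|0\rangle$, and their operators $E$ are again $\hat p^\mu$. The derivation of (2.5) is therefore unchanged.

Label the levels by $1-q^2/2$ as before. They now start at one, with degeneracies $8,128,1152,\dots$ All of Section III applies, provided that level zero is treated as empty, like the negative levels. In the second case of Section III C one takes a state with a single fermionic DDF oscillator. Since there is no tachyon, (3.14) improves to

$$
\sigma\le\ell_3-1=-\tfrac12q_3^2 . \tag{4.6}
$$

In particular, the non-universal term is at most $m^2/2$.

### C. Light strings

We can compare these results with the direct computations of [3]. For the decay $7\to2+3$, we have $n=4$ and $m^2=2$. Then

$$
(\lambda_1,\lambda_2,\lambda_3)=(3,1,-1),\qquad (N_1,N_2,N_3)=(3,1,1),\qquad J=2 .
$$

For any polarization of the emitted tensor, $R$ has $\mathcal G(7)-3200$ zero eigenvalues, $3176$ eigenvalues equal to $3$, and $24$ residual eigenvalues $4+\epsilon_i$. The descent

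$$
(1,1,2)\to(0,1,1)\to(-1,0,1)
$$

gives $\sigma_*=2$. Hence

$$
9624\le F\le9626 . \tag{4.7}
$$

The three polarizations evaluated in [3] give $9626$, $9624$ and $9626$, so they realize both ends of the interval.

In the same way, $24\le F\le26$ for $3\to2+1$, and $48\le F\le50$ for $4\to2+1$. These intervals reproduce the non-universal contributions of 8% and 4% quoted there.

Photon emission provides an independent check of (3.12) and (3.13). For the decay $N\to1+(N-r)$, write $N=sr+\rho$ with $0\le\rho<r$. Our formulas give $\sigma=sr$, with multiplicity $\binom{23+s}{s}\mathcal G(\rho)$. This is the largest eigenvalue of $\sum_iA^i_{-r}A^i_r$ at level $N$, with the correct multiplicity.

The simplest channels are those with $\ell'<0$, that is, $M^2>2(m^2+M'^2+1)$. This is the condition under which [3] found that the first term of the series is exact. Eq. (3.9) now gives $T^\dagger T=\lambda_1$. So $W$ is exactly $\lambda_1$ times a projector of rank $\mathcal G(\ell)\mathcal G(N')$.

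## V. Discussion

The difference equation for averaged emission rates is the trace of the operator identity (3.1). Keeping the identity gives the distribution of rates over a mass level. Summing over both products gives the second recursion (3.9), which determines the maximal rate in every channel above threshold. Together they fix the exact range of the non-universal term. No large-mass approximation enters (3.3), (3.12) or (3.16).

Some questions remain open. We have bounded the residual eigenvalues $\epsilon_i$ and identified their sum, but we have not given a formula for each of them. We have not treated the Ramond sector, where the signs in the crossing relations need a separate analysis.

Our exact results also refer to a fixed direction of emission. The spectrum of the angle-integrated width involves correlations between two momenta $k$ and $k'$ whose product is generally not an integer. Such momenta do not lie in a common even lattice, so the algebra used here does not apply to them directly.

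## Appendix: The states of maximal rate

Every momentum in the descent has the form $q=s_1r_1+s_2r_2$ with $s_i\ge0$. Let $U_q$ be the span of the vectors $u_q(y_1,y_2)$ defined by (3.10). Using (3.11) repeatedly,

$$
\langle u_q(y_1,y_2)|u_q(y_1',y_2')\rangle=\langle y_1|y_1'\rangle^{s_1}\langle y_2|y_2'\rangle^{s_2}. \tag{A1}
$$

The assignment $u_q\mapsto y_1^{\otimes s_1}\otimes y_2^{\otimes s_2}$ is therefore an isometry

$$
U_q\cong\mathrm{Sym}^{s_1}\mathcal H_{r_1}\otimes\mathrm{Sym}^{s_2}\mathcal H_{r_2}. \tag{A2}
$$

Under this identification, $\sigma^{-1/2}T^\dagger$ is the natural inclusion of $U_{q_3}$ in $U_{q_1}\otimes U_{q_2}$.

It remains to show that $U_{q_3}$ is the whole eigenspace of $W$ with eigenvalue $\sigma$. This is clear for the last decay, where $T^\dagger T$ is a multiple of the identity. Assume it for the decay of $q_2$, and let $T^\dagger Tv=\sigma v$. Then both inequalities in

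$$
\langle Bv|SBv\rangle\le\|Bv\|^2\le\sigma'\|v\|^2
$$

must be equalities. The second gives $v\in\mathcal H_{q_1}\otimes U_{q_2}$, and hence $Bv\in\mathcal H_{q_1}\otimes U_{q_1}\otimes U_{q'}$. The first gives $SBv=Bv$. So the first factor of $Bv$ also lies in $U_{q_1}$.

By (A2), we may regard $Bv$ as a tensor with two kinds of indices, arranged in three blocks I, II and III that correspond to $q_1$, $q_1$ and $q'$. It is symmetric in the indices of each kind within II ∪ III, because $v\in\mathcal H_{q_1}\otimes U_{q_2}$. Since it is invariant under $S$, it is also symmetric within I ∪ III. For any kind of index that occurs in III, these permutations generate the full symmetric group.

Suppose that one kind, say the first, does not occur in III. Then $q'$ is a multiple of $r_2$. Since $q_1$ and $q'$ form a basis of the lattice, $q'=r_2$ and $q_1$ contains $r_1$ exactly once. There are thus just two indices of the first kind, one in I and one in II. They are exchanged by $S$ followed by a permutation of the indices of the second kind, and both operations leave $Bv$ invariant.

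In every case $Bv$ is fully symmetric in each kind of index. Therefore $v\in T^\dagger U_{q_3}$ and $Tv\in U_{q_3}$. This completes the induction, and (3.13) is the dimension of (A2).
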